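\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\def\ZZ{\mathbb{Z}}\def\RR{\mathbb{R}}\def\PP{\mathbb{P}}\def\LL{\mathbb{L}}
\def\cO{\mathcal{O}}\def\cS{\mathcal{S}}\def\cG{\mathcal{G}}
\def\cA{\mathcal{A}}\def\cL{\mathcal{L}}
\def\sM{\mathsf{M}}
\def\LM{\overline{\mathrm{LM}}}
\def\Dm{\Diamond}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}\DeclareMathOperator{\conv}{conv}
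\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Derived category of toric varieties of Weyl chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Losev--Manin space is the toric variety of Weyl chambers of type $A$.
For every root system without components of type $E$, we construct a full strong exceptional collection on the toric variety of Weyl chambers which is permuted by all symmetries of the fan. Except in type $F_4$, it consists of line bundles. The main new cases are the series $C_n$ and $D_n$.
\end{abstract}

\maketitle

\section{Introduction}

A reduced root system $R$ determines a smooth projective toric variety $X(R)$. Its character lattice is the root lattice and its maximal cones are the Weyl chambers. The symmetry group of this fan is $\Aut(R)$, and one would like a description of $D^b(X(R))$ in which the symmetry is visible. We call a collection of objects \emph{invariant} if the group permutes their isomorphism classes.

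Stembridge \cite{St} showed that the cohomology of $X(R)$ is a permutation representation of the Weyl group. Kawamata's theorem \cite{Ka} gives a full exceptional collection on $X(R)$, but does not keep track of the group. For $R=A_{n-1}$, the variety $X(R)$ is the Losev--Manin space $\LM_n$. Here Castravet and Tevelev \cite[Thm.~1.10 and Prop.~1.8]{CT} constructed an $S_2\times S_n$-invariant full exceptional collection, made of line bundles and torsion sheaves. Their theorem suggests asking for more. Recall that an exceptional collection is \emph{strong} if all morphisms between its members have degree $0$.

\begin{question}\label{question}
Does $X(R)$ have an $\Aut(R)$-invariant full strong exceptional collection? Can it be made of line bundles?
\end{question}

Sanchez \cite{Sa} answered both questions affirmatively in types $A$ and $B$, in characteristic zero, using polytopes of Schubert matroids. The answer cannot come from toric generalities, since there are toric surfaces with no full strong exceptional collection of line bundles at all \cite{HP1}. Invariant collections on other classes of toric varieties were found by Ballard, Duncan and McFaddin \cite{BDM}. Wuebben \cite{Wu} obtained them, with no claim of strongness, on all complex toric Fano manifolds; but $X(R)$ is not Fano if $R$ is irreducible of rank at least $3$. Erman, Hanlon, Liu and Zheng \cite{EHLZ} gave an invariant strong collection in the Cox category, which is in general larger than the derived category.

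\begin{thm}\label{main}
Let $R$ be a root system with no component of type $E_6$, $E_7$ or $E_8$. Over any field, $X(R)$ has an $\Aut(R)$-invariant full strong exceptional collection. If $R$ has no component of type $F_4$ either, the collection can be chosen to consist of line bundles.
\end{thm}

In particular, Question~\ref{question} has a positive answer for all classical root systems. We do not settle it for $E_6$, $E_7$, $E_8$, and we do not know whether line bundles suffice for $F_4$.

\medskip

We now describe the collections in types $C$ and $D$. A \emph{signed set} is a subset $S\subset\{\pm e_1,\ldots,\pm e_n\}\subset\RR^n$ containing no pair of opposite vectors. Let $e_S$ be the sum of its elements. The \emph{parity} of a vector in $\ZZ^n$ is that of the sum of its coordinates. The character lattice of $X_n:=X(C_n)$ consists of the even vectors. The rays of its fan are generated by the vectors $e_S$ with $0<|S|<n$ and $e_S/2$ with $|S|=n$, and the cones correspond to chains of non-empty signed sets. Let $D_S$ be the boundary divisor of $S$. We write $\cO(P)$ for the nef line bundle of a polytope $P$ and $\cO(-P)$ for its inverse. A special role is played by the cross-polytope
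$$\Dm=\conv(\pm e_1,\ldots,\pm e_n).$$
We allow $n=1$, in which case $X_1=\PP^1$ and $\cO(\Dm)=\cO(1)$.

A matroid $\sM$ is \emph{nested} (or Schubert) if its independent sets $J$ are defined by inequalities $|J\cap F_l|\le c_l$, for a chain of sets $F_1\subset\ldots\subset F_t$ and integers $c_l\ge0$. If the ground set of $\sM$ is a signed set and $p\in\ZZ/2$, we put
$$P(\sM,p)=\conv\{e_J:\ J\text{ is independent},\ |J|\equiv p \bmod 2\}.$$
An \emph{even Schubert polytope} is an integer translate of a non-empty $P(\sM,p)$ with $\sM$ nested.

\begin{defn}\label{defL}
Let $B$ be a signed set with $0\le|B|<n$ and let $\sM$ be a nested matroid of rank $r$ on $B$ without coloops. Put
$$D_\sM=\sum_{\emptyset\ne S\subseteq B,\ \rk S=r}D_S,\qquad
L_{B,\sM}=\begin{cases}
\cO(P(\sM,r-1))\otimes\cO(D_\sM)&\text{if } r\ge1,\\
\cO(-\Dm)\otimes\cO(D_\sM)&\text{if } r=0.\end{cases}$$
Let $\LL_n\subset\Pic X_n$ consist of all line bundles $L_{B,\sM}$ and all line bundles $\cO(Q)$, where $Q$ is an even Schubert polytope.
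\end{defn}

\begin{ex}
The surface $X_2$ is the blow-up of $\PP^1\times\PP^1$ in its four fixed points, with exceptional curves $E_i$, and $\cO(\Dm)=\cO(1,1)$. Up to translation, the even Schubert polytopes are a point and the two diagonals of a unit square. So $\LL_2$ is
$$\cO(-1,-1),\quad\{\cO(-1,-1)(E_i)\}_{i=1}^4,\quad\cO,\quad\{\cO(1,0),\cO(0,1)\}.$$
\end{ex}

For $n\ge2$ and $I\subseteq\{1,\ldots,n\}$, let $X_n^I$ be the toric variety with the same lattice as $X_n$ whose fan is cut out by the hyperplanes $\xi_i=\pm\xi_j$ for $i\ne j$ and $\xi_i=0$ for $i\in I$. These varieties interpolate between $X_n^\emptyset=X(D_n)$ and $X(C_n)$. We call a signed set \emph{contracted} if it has $n-1$ elements and the index it omits is not in $I$.

\begin{thm}\label{mainCD}
The set $\LL_n$ is a full strong exceptional collection on $X(C_n)$, invariant under signed permutations. After removing the bundles $L_{B,\sM}$ with $B$ contracted, it descends to a full strong exceptional collection on $X_n^I$, invariant under the signed permutations that preserve $I$.
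\end{thm}

The point of including all $I$ is the classification of crystallographic arrangements by Cuntz and Heckenberger \cite{CH}, which gives the following.

\begin{cor}\label{arrangements}
Let $X$ be a smooth complete toric variety of dimension at least $9$ whose fan is cut out by an irreducible hyperplane arrangement. Then $X$ has a full strong exceptional collection of line bundles, invariant under all automorphisms of the fan.
\end{cor}

As in \cite{BDM}, invariance also has an arithmetic consequence.

\begin{cor}\label{forms}
Suppose all components of $R$ are classical or of type $G_2$. Every variety that becomes isomorphic to $X(R)$ after a finite Galois extension of the ground field has a tilting bundle.
\end{cor}

In types $A$ and $B$ one cuts polytopes into pieces lying in unit cubes. We review this in \S\ref{secAB}. In types $C$ and $D$ the cuts leave the root lattice, and the polytopes that fit in a cube (\S\ref{secEven}) generate only a part of the derived category. The remainder is generated by $\cO(-\Dm)$ and by sheaves on boundary divisors, similar to the torsion sheaves of \cite{CT}. It contains a copy of $D^b(\LM_B)$ for each signed set $B$ with $|B|<n$. The bundles $L_{B,\sM}$ glue these sheaves to even Schubert polytopes in such a way that all higher $\Ext$ groups disappear. This is proved in \S\ref{secStrong}, and fullness in \S\ref{secFull}. Triality and the root systems $G_2$ and $F_4$ are treated in \S\ref{secRest}.

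We use \cite{CLS} for toric varieties, \cite{Ox} for matroids and \cite{Bo} for mutations.

\section{Schubert polytopes of types $A$ and $B$}\label{secAB}

We work over an arbitrary field $k$. Let $X$ be a smooth projective toric variety with character lattice $M$. Let $P$ be a polytope whose vertices lie in one coset of $M$ and whose support function $h_P(\xi)=\max_{x\in P}\langle x,\xi\rangle$ is linear on each cone. After translating its vertices into $M$, we set $\cO(P)=\cO(\sum_v h_P(v)D_v)$, where $v$ runs over the primitive generators of the rays. We give the character $\chi^{-m}$ degree $m$.

The bundle $\cO(P)$ is globally generated and has no higher cohomology, and the lattice points of $P$ index a basis of its sections. Its restriction to a stratum is the bundle of the corresponding face, and restriction is surjective on sections.

If the vertices of two such polytopes $P$ and $Q$ lie in the same coset, then $h_Q-h_P$ defines a torus-invariant divisor, with sheaf $\cO(Q-P)$. Let $K(P,Q)$ be the full subcomplex of the simplicial complex of the fan on the rays with $h_Q(v)<h_P(v)$. The part of degree $0\in M$ in cohomology is
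\begin{equation}\label{coh}
H^i(X,\cO(Q-P))_0\simeq\tilde H^{i-1}(K(P,Q);k)\simeq\tilde H^{i-1}(P\setminus Q;k),
\end{equation}
where $\tilde H^{-1}(\emptyset)=k$. The first isomorphism is \cite[Thm.~9.1.3]{CLS} and the second is \cite[Thm.~III.6]{ABKW}; see also \cite{AP}. The other graded pieces are obtained by translating $Q$ by elements of $M$.

\begin{lemma}\label{criterion}
A finite set of pairwise non-isomorphic line bundles on $X$ with no higher $\Ext$ groups between them is a strong exceptional collection in a suitable order. It is full if the only $E\in D^b(X)$ with $R\Hom(E,L)=0$ for all members $L$ is $E=0$.
\end{lemma}

\begin{proof}
The relation $\Hom(L,L')\ne0$ is a partial order on $\Pic X$; take any linear refinement. A subcategory generated by an exceptional collection is admissible, which gives the second statement.
\end{proof}

\begin{notn}
For a signed set $S$ we write $x(S)=\langle x,e_S\rangle$ and $h_P(S)=h_P(e_S)$. We identify subsets of $[n]=\{1,\ldots,n\}$ with signed sets having only plus signs. The variety $X(B_n)$ has lattice $\ZZ^n$ and the same cones as $X_n$. The variety $\LM_n=X(A_{n-1})$ has lattice $\{x\in\ZZ^n:x([n])=0\}$, and its cones correspond to chains of proper non-empty subsets of $[n]$.

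A \emph{polytope of type $A$, $B$ or $C$} is a polytope with vertices in $\ZZ^n$ which defines a line bundle, as above, on $\LM_n$, $X(B_n)$ or $X_n$ respectively. Linearity of $h_P$ on cones means that for every chain $S_1\subset S_2\subset\ldots$ some vertex maximizes all $x(S_l)$ simultaneously. A polytope of type $C$ is also of type $B$, and all its vertices have the same parity.

A \emph{cube} is a product of $n$ sets of the form $\{c\}$ or $[c,c+1]$ with $c\in\ZZ$. A polytope with integer vertices is \emph{small} if it lies in a cube. All its integer points are then vertices.
\end{notn}

\begin{defn}
A \emph{Schubert polytope of type $B$} is a non-empty polytope
$$\{x\in\square:\ x(S_l)\le c_l\ \text{ for }l=1,\ldots,t\},$$
where $\square$ is a cube, $S_1\subset\ldots\subset S_t$ are signed sets and $c_l\in\ZZ$. A \emph{Schubert polytope of type $A$} is defined in the same way, with $S_l\subseteq[n]$ and with an additional equation $x([n])=c\in\ZZ$.
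\end{defn}

These systems of inequalities are totally unimodular. So, up to integer translations (and sign changes in type $B$), Schubert polytopes are the independence polytopes (type $B$) and the base polytopes (type $A$) of nested matroids. By the greedy algorithm they are polytopes of the stated type. We write $\cO(\sM)$ for the bundle of the base polytope of $\sM$. Translating its constant coordinates to $0$, we can represent any Schubert polytope of type $A$ by a unique nested matroid without coloops. Restrictions and contractions of nested matroids are nested.

The collections in the next proposition are due to Sanchez \cite{Sa}. The use of cubes and tangent cones goes back to \cite{DF} and, in type $B$, to \cite{EFLS}. We include a short proof, since we need the statement in this form and over any field.

\begin{prop}\label{AB}
Let $X$ be $\LM_n$ or $X(B_n)$, and consider polytopes of the corresponding type.
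\begin{enumerate}
\item If $P$ is small and $Q$ is Schubert, then $\Ext^{>0}(\cO(P),\cO(Q))=0$.
\item The bundles of Schubert polytopes form a full strong exceptional collection, invariant under the automorphisms of the root system.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{coh} it suffices to show that $P\setminus Q$ is empty or contractible when the vertices lie in the same coset. Let $Q$ be given by $\square$, $S_l$, $c_l$. If $P\not\subseteq\square$, then $P\cap\square$ is empty or a proper face of $P$. So $P\setminus Q$ is star-shaped about any relative interior point of $P$. If $P\subseteq\square$, then $P\setminus Q=\bigcup_l\{x\in P:x(S_l)>c_l\}$. Each non-empty set in this union is convex and contains a fixed vertex that maximizes all $x(S_l)$.

(2) Invariance is clear; for $x\mapsto-x$ in type $A$, replace each $S_l$ by its complement. It remains to verify the last condition of Lemma~\ref{criterion}.

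Let $j:U_\sigma\to X$ be the affine chart of a maximal cone and let $C=-\sigma^\vee\subset M_\RR$. For each cube $\square$, the set $\square\cap C$ is a Schubert polytope or is empty. It gives a subsheaf $\cO(\square\cap C)\subset j_*\cO_{U_\sigma}$, which we take to be zero in the second case. Consider the bounded complex with the sheaf
$$\bigoplus_{\square_0\subsetneq\ldots\subsetneq\square_i}\cO(\square_0\cap C)$$
in degree $-i$ and with the simplicial differential. We claim that it resolves $j_*\cO_{U_\sigma}$.

Take sections of degree $m$ over a chart $U_\rho$, and put $K=C\cap(m+\rho^\vee)$. The sheaf $\cO(\square\cap C)$ contributes $k$ if $\square$ meets $K$, and $0$ otherwise. Since $(\sigma\cap\rho)^\vee=\sigma^\vee+\rho^\vee$, the sheaf $j_*\cO_{U_\sigma}$ contributes $k$ if $K\ne\emptyset$, and $0$ otherwise. Our complex thus becomes the chain complex of the poset of cubes meeting $K$. This poset is homotopy equivalent to the convex set $K$, by the nerve theorem applied to the covers of both indexed by maximal cubes. The claim follows.

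Suppose $R\Hom(E,\cO(Q))=0$ for all Schubert polytopes $Q$. As $E$ is perfect, $R\Hom(E,-)$ commutes with direct sums, so $R\Hom(E,j_*\cO_{U_\sigma})=0$. Hence $E|_{U_\sigma}=0$ for every $\sigma$.
\end{proof}

\section{Even Schubert polytopes}\label{secEven}

Let $S$ be a signed set with $0<|S|<n$. The star of its ray gives an identification
$$D_S\simeq\LM_S\times X_{n-|S|}.$$
The first factor uses the basis $S$ and the second uses the remaining coordinates. If $P$ has type $C$, the face $P_S$ on which $x(S)$ is maximal splits accordingly as $P'_S\times P''_S$, with factors of types $A$ and $C$. We have $\cO(P)|_{D_S}=\cO(P'_S)\boxtimes\cO(P''_S)$. For example, $\Dm'_S=\conv(S)$ and $\Dm''_S=\{0\}$.

After a translation and sign changes, an even Schubert polytope has the form $Q=P(\sM,p)$ for a nested matroid $\sM$ on $[n]$. Let $\tilde Q$ be the independence polytope of $\sM$. For a signed set $S$, let $S_\pm=\{i:\pm e_i\in S\}$, so that $h_{\tilde Q}(S)=\rk S_+$. We call $S$ \emph{deficient} if
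$$\rk S_+\not\equiv p\bmod 2\qquad\text{and}\qquad\cl(S_+)\cup S_-=[n].$$
If $S$ is deficient and $S\subseteq S'$, then $S'$ is deficient and $\rk S'_+=\rk S_+$.

Given $\alpha=\pm e_i\pm e_j$ with $i\ne j$, we say that a small polytope $P$ is \emph{$\alpha$-closed} if $u+\alpha\in P$ whenever $u$ is a vertex of $P$ and $u+\alpha$ lies in the smallest cube containing $P$.

\begin{lemma}\label{structure}
Let $Q=P(\sM,p)$ be non-empty, with $\sM$ nested.
\begin{enumerate}
\item $Q$ is a small polytope of type $C$. We have $h_Q(S)=\rk S_+-1$ if $S$ is deficient, and $h_Q(S)=\rk S_+$ otherwise.
\item For $0<|S|<n$, the factor $Q'_S$ is a Schubert polytope of type $A$. If $S$ is deficient, then $Q''_S=\{0\}$.
\item For each $\alpha=\pm e_i\pm e_j$, the polytope $Q$ is $\alpha$-closed or $(-\alpha)$-closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $S$ is deficient, the only independent sets $J$ with $e_J(S)=\rk S_+$ are the bases of $S_+$, and they have the wrong parity. So the stated values are upper bounds for $h_Q$. Given a maximal chain $\emptyset=S_0\subset\ldots\subset S_n$, we must find a vertex of $Q$ attaining all of them along the chain.

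The greedy algorithm gives an independent set $J\subseteq(S_n)_+$ with $e_J(S_l)=\rk(S_l)_+$ for all $l$. If $|J|\equiv p$, take $e_J$. Otherwise $S_n$ is deficient, while $S_0$ is not, because $Q\ne\emptyset$. Let $S_l=S_{l-1}\cup\{\pm e_i\}$ be the first deficient set. Then $J\subseteq(S_l)_+$, and $i\notin\cl((S_{l-1})_+)$ by minimality. Take $e_J-e_i$ if the sign is plus and $e_J+e_i$ if it is minus.

(2) Put $\rho=\rk S_+$. If $S$ is not deficient, a vertex of $Q_S$ is given by a basis of $S_+$ together with an independent set of $\sM/S_+$ which avoids $S_-$ and has parity $p-\rho$. So $Q'_S$ is the base polytope of $\sM|S_+$, with some zero coordinates added.

If $S$ is deficient, the vertices of $Q_S$ are of two kinds: independent $(\rho-1)$-subsets of $S_+$, and bases of $S_+$ with one element of $A=S_-\setminus\cl(S_+)$ added. Indeed, a set of the first kind can be enlarged by at most one element outside $S_+\cup S_-$, and parity forbids this. Thus $Q''_S=\{0\}$. In the coordinates $y$ of the basis $S$, the polytope $Q'_S$ is cut out of the cube $[0,1]^{S_+}\times[-1,0]^A\times\{0\}$ by
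$$y(F_l\cap S_+)\le c_l,\qquad y(S_+)\le\rho,\qquad\textstyle\sum_i y_i=\rho-1,$$
where $F_l$, $c_l$ define $\sM$. So it is a Schubert polytope.

(3) Removing two elements preserves independence and parity, so $Q$ is $(-e_i-e_j)$-closed. Since the $F_l$ form a chain, we can assume that each $F_l$ containing $j$ contains $i$. Then $Q$ is $(e_j-e_i)$-closed.
\end{proof}

\begin{prop}\label{evenExt}
If $P$ is a small polytope of type $C$ and $Q$ is an even Schubert polytope, then $\Ext^{>0}_{X_n}(\cO(P),\cO(Q))=0$.
\end{prop}

\begin{proof}
We can assume that $Q=P(\sM,p)$ as above, that $P$ has parity $p$, and consider only degree $0\in M$. The fans of $X_n$ and $X(B_n)$ have the same simplicial complex. By \eqref{coh} and Proposition~\ref{AB}(1), it suffices to show that $K(P,\tilde Q)\subseteq K(P,Q)$ induces an isomorphism in reduced cohomology.

The extra vertices are the deficient sets $S$ with $h_P(S)=\rk S_+$. They have $|S|<n$, since $h_P(S)\equiv p$ when $|S|=n$. Remove them in order of decreasing cardinality. When $S$ is removed, the vertices above it are the sets $S\sqcup C$ in $K(P,\tilde Q)$. Now
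$$h_P(S\sqcup C)=\rk S_++h_{P''_S}(C),\qquad h_{\tilde Q}(S\sqcup C)=\rk S_+,$$
so these vertices span the complex $K(P''_S,\{0\})$ of type $B$. The small polytope $P''_S$ has odd parity, hence does not contain $0$. By \eqref{coh} this complex is acyclic. The link of $S$ is its join with the complex spanned by the vertices below $S$, so the link is acyclic too. Hence removing $S$ does not change cohomology.
\end{proof}

\begin{lemma}\label{diamond}
If $P$ is a small polytope of type $C$, then
$$R\Gamma(X_n,\cO(-\Dm-P))=R\Gamma(X_n,\cO(P-\Dm))=0.$$
\end{lemma}

\begin{proof}
Let $u\in\ZZ^n$ have parity opposite to that of $P$. The function $\|x-u\|_1$ is affine on any cube and is at least $1$ at the vertices of $P$. So it is at least $1$ on $P$. Hence $u$ is not an interior point of $\Dm+P$, and $(\Dm+P)\setminus\{u\}$ is contractible. Taking $u=0$, we also see that an odd translate $P_1$ of $P$ misses the interior of $\Dm$, so $\Dm\setminus P_1$ is contractible. Both statements now follow from \eqref{coh}.
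\end{proof}

\section{The exceptional collection $\LL_n$}\label{secStrong}

We first record how a boundary divisor $D_{S'}$ restricts to $D_S=\LM_S\times X_{n-|S|}$.
\begin{itemize}
\item If $S'$ and $S$ are incomparable, the restriction is trivial.
\item If $S'\subsetneq S$, it is the boundary divisor of $S'$ on the first factor.
\item If $S'\supsetneq S$, it is the divisor $D_{S'\setminus S}$ on the second factor.
\item The second factor of $\cO(D_S)|_{D_S}$ is $\cO(-\Dm)$.
\end{itemize}
For the last point, choose $b\in S$ and an index $c$ not occurring in $S$, and subtract from $D_S$ the principal divisor $\sum_v\langle b+e_c,v\rangle D_v$. On the second factor the resulting coefficients are the values of $-h_{\Dm+e_c}$. The same subtraction shows that if a divisor has coefficient $\rk S'$ at $D_{S'}$ for all non-empty $S'\subseteq S$, for some matroid on $S$, then the first factor of its restriction is the bundle of that matroid.

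\begin{defn}
For a signed set $S$ with $0<|S|<n$ and $F\in D^b(\LM_S)$, let
$$N_S(F)=(i_{D_S})_*\big(F\boxtimes\cO(-\Dm)\big).$$
For $S=\emptyset$, we let $\LM_\emptyset$ be a point and $N_\emptyset(F)=F\otimes_k\cO(-\Dm)$.
\end{defn}

\begin{lemma}\label{restriction}
Let $L=L_{B,\sM}$, let $r=\rk\sM$, and put $T=P(\sM,r-1)$ if $r\ge1$.
\begin{enumerate}
\item If $\emptyset\ne S\subseteq B$, then $L|_{D_S}\simeq\cO(\sM|S)\boxtimes L_{B\setminus S,\,\sM/S}$.
\item If $S\not\subseteq B$ and $|S|<n$, the second factor of $L|_{D_S}$ is the bundle of a small polytope.
\item $L$ has a filtration whose quotients are the sheaves $N_S(\cO(\sM|S))$, one for each $S\subseteq B$ of rank $r$, together with $\cO(T)$ if $r\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\sM/S$ is nested and has no coloops. If $T$ or $\Dm$ is odd, translate it by $e_c$ for an index $c$ not occurring in $B$. This does not change its support function on subsets of $B$.

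If $r\ge1$, regard the indices outside $B$ as loops. A subset of $B$ is then deficient for $T$ exactly when it is spanning, that is, has rank $r$. By Lemma~\ref{structure}(1), the coefficient of $D_{S'}$ in $L$ is $\rk S'$ for all non-empty $S'\subseteq B$. The same holds for $r=0$, since $h_\Dm(S')=1$. This gives the first factor in (1).

If $S$ is not spanning, then $T''_S=P(\sM/S,r-\rk S-1)$ by the proof of Lemma~\ref{structure}(2). If $S$ is spanning, then $T''_S$ (or $\Dm''_S$) is a point, and $D_S$ contributes $\cO(-\Dm)$. In both cases the divisors $D_{S'}$ with $S'\supsetneq S$ contribute $D_{\sM/S}$. This proves (1).

In (2), the divisor $D_\sM$ does not contribute to the second factor, which is therefore $\cO(T''_S)$ or $\cO$. For (3), start with $\cO(T)$ or $\cO(-\Dm)$ and add the components of $D_\sM$ in order of increasing cardinality. The quotient on $D_S$ is computed as in (1), except that no larger set has been added yet.
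\end{proof}

\begin{lemma}\label{projective}
Let $|S|<n$ and $F\in D^b(\LM_S)$. Then $R\Hom(\cO(P),N_S(F))=0$ for every small polytope $P$ of type $C$, and
$$R\Hom(L_{B,\sM},N_S(F))=\begin{cases}
R\Hom_{\LM_B}(\cO(\sM),F)&\text{if }S=B,\\
0&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
Apply the K\"unneth formula on $D_S$. The first statement and the case $S\not\subseteq B$ follow from Lemmas~\ref{diamond} and~\ref{restriction}(2). The case $S=B$ follows from Lemma~\ref{restriction}(1), since the bundle attached to the empty signed set is $\cO(-\Dm)$. For $S\subsetneq B$, the same lemma reduces us to showing that
\begin{equation}\label{acyclic}
R\Gamma\big(\cO(-\Dm)\otimes L_{B,\sM}^{-1}\big)=0\qquad\text{whenever }B\ne\emptyset.
\end{equation}
We use the resolution of a simple normal crossing divisor by its strata:
\begin{equation}\label{MV}
0\to\cO_{D_\sM}\to\bigoplus_{S_1}\cO_{D_{S_1}}\to\bigoplus_{S_1\subsetneq S_2}\cO_{D_{S_1}\cap D_{S_2}}\to\ldots,
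\end{equation}
where the $S_l$ are non-empty spanning subsets of $B$.

If $r=0$, the bundle in \eqref{acyclic} is $\cO(-D_\sM)$. By \eqref{MV}, $H^*(\cO_{D_\sM})$ is the cohomology of a poset with a largest element. So it equals $k$, and $\cO(-D_\sM)$ is acyclic.

If $r\ge1$, start with the acyclic bundle $\cO(-\Dm-T)$ and subtract the components of $D_\sM$ in order of decreasing cardinality. The quotient on $D_S$ is
$$\cO(-\Dm'_S-T'_S)\boxtimes\cO\Big(-\sum_{\emptyset\ne C\subseteq B\setminus S}D_C\Big).$$
If $S\ne B$, the second factor is acyclic by the case $r=0$. If $S=B$, we have to show that $\Dm'_B+T'_B$ has no lattice point in its relative interior. Such a point would have $|B|$ positive coordinates with sum $r$. But $r<|B|$, since $\sM$ has no coloops.
\end{proof}

The following vanishing is the main step.

\begin{prop}\label{key}
$\Ext^{>0}(L_{B,\sM},\cO(P))=0$ for every even Schubert polytope $P$.
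\end{prop}

\begin{proof}
Suppose first that $r=0$. Let $\Dm_B$ be the convex hull of the vertices of $\Dm$ not in $B$. Since $|B|<n$, we have $h_{\Dm_B}(S)=0$ for $S\subseteq B$ and $h_{\Dm_B}(S)=1$ otherwise. Along a maximal chain, all these values are attained at the first element of the chain that is not in $B$. So $\Dm_B$ has type $C$ and
\begin{equation}\label{rankzero}
L_{B,\sM}=\cO(-\Dm_B).
\end{equation}
The claim follows because $\cO(P+\Dm_B)$ is nef.

Now let $r\ge1$, $T=P(\sM,r-1)$ and $D=D_\sM$. After sign changes, $B\subset[n]$. As $P$ may be translated, we can assume that it has parity $r-1$ and work in degree $0\in M$. We have an exact sequence
$$0\to\cO(P)\otimes L_{B,\sM}^{-1}\to\cO(P-T)\to\cO(P-T)|_D\to0.$$
By Proposition~\ref{evenExt}, it suffices to prove that $H^{>0}(D,\cO(P-T))_0=0$ and that every element of $H^0(D,\cO(P-T))_0$ extends to $X_n$.

Call a spanning set $S\subseteq B$ \emph{tight} if $h_P(S)=r-1$. Call it \emph{good} if it is tight and $e_J\in P$ for every independent $J\subset S$ with $|J|=r-1$. These points $e_J$ are the vertices of $T_S$. A tight subset of a good set is good.

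Consider the stratum of a chain $S_1\subsetneq\ldots\subsetneq S_t$ of spanning sets. Since $T''_{S_1}$ is a point, the restriction of $\cO(P-T)$ to this stratum is the exterior product of $\cO(P'_{S_1}-T'_{S_1})$ and a nef bundle. It has no higher cohomology by Lemma~\ref{structure}(2) and Proposition~\ref{AB}(1). It has a non-zero section of degree $0$, the restriction of the rational section $1$, exactly when $T_{S_1}\subseteq P_{S_1}\cap\ldots\cap P_{S_t}$. This means that all $S_l$ are tight and $S_1$ is good.

Let $\Omega$ be the poset of tight sets containing a good set, and let $\Omega'\subseteq\Omega$ consist of those that are not good. By \eqref{MV},
$$H^*(D,\cO(P-T))_0\simeq H^*(\Omega,\Omega';k),$$
the relative cohomology of the order complexes. We can assume that $\Omega\ne\emptyset$.

\begin{claim}\label{claim}
The poset $\Omega$ has a largest element $S$. If $S$ is good, then $T\subseteq P$.
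\end{claim}

Assume the claim. If $S$ is not good, both $\Omega$ and $\Omega'$ are contractible and the cohomology vanishes. If $S$ is good, then $\Omega'=\emptyset$ and the cohomology is $H^0=k$. It is spanned by the section $1$, which is regular on $X_n$ because $T\subseteq P$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
\textbf{Step 1.} Suppose $r\ge2$. Let $S$ be a maximal element of $\Omega$, let $G\subseteq S$ be good, and let $j\in G$ be a non-loop. Since $G$ has rank $r\ge 2$, it has independent $(r-1)$-subsets with and without $j$. They give vertices of $P_S=P'_S\times P''_S$ with second component $0$. In particular, the range of $x_j$ on $P$ is $[0,1]$.

Let $i\in B\setminus S$. We have $h_P(S\cup\{i\})=r-1+\max_{P''_S}x_i$. The maximum is non-negative because $0\in P''_S$, and it is non-zero because $S$ is maximal. As $P$ is small, it equals $1$, and the range of $x_i$ on $P$ is $[0,1]$. The product $P_S$ therefore has a vertex $w$ with $w_j=0$ and $w_i=1$. The point $w+e_j-e_i$ has $x(S)=r$, so it is not in $P$. We conclude that
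\begin{equation}\label{notclosed}
P\text{ is not }(e_j-e_i)\text{-closed}.
\end{equation}

\textbf{Step 2.} Let $S$ and $S'$ be maximal in $\Omega$. Choose bases $b$ and $b'$ of $\sM$ inside good subsets of $S$ and $S'$ respectively.

Suppose $r=1$ or $b'\subseteq S$. For $J\subset b'$ with $|J|=r-1$, the vertex $e_J$ lies in $P_S\cap P_{S'}$. Convexity of $h_P$ and its linearity on cones give
$$h_P(S\cup S')+h_P(S\cap S')\le h_P(S)+h_P(S'),$$
so $e_J\in P_{S\cup S'}$. Hence $S\cup S'$ is tight and $S=S'$. The case $b\subseteq S'$ is symmetric.

In the remaining case $r\ge2$, and there are $i\in b'\setminus S$ and $j\in b\setminus S'$. By \eqref{notclosed} for $S$ and for $S'$, the polytope $P$ is neither $(e_j-e_i)$-closed nor $(e_i-e_j)$-closed. This contradicts Lemma~\ref{structure}(3). So $\Omega$ has a largest element $S$.

\textbf{Step 3.} Suppose $S$ is good. If $r=1$, then $T=\{0\}\subseteq P$. Let $r\ge2$. By \eqref{notclosed} and Lemma~\ref{structure}(3), $P$ is $(e_i-e_j)$-closed for every non-loop $j\in S$ and every $i\in B\setminus S$. This has the following consequence.
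\begin{itemize}
\item[$(*)$] If $P$ contains $e_J$ for all independent $s$-subsets $J$ of $S$, then it does so for all independent $s$-subsets $J$ of $B$.
\end{itemize}
Indeed, extend $J\cap S$ to an independent $s$-subset $J'$ of $S$, and exchange the elements of $J'\setminus J$ for those of $J\setminus S$ one at a time. In particular, $P$ contains $e_J$ for all independent $(r-1)$-subsets $J$ of $B$.

Let $j\ne j'$ be non-loops in $S$. The set $S\setminus\{j,j'\}$ has rank at least $r-2$. Since $\sM$ has no coloops, $B\setminus\{j,j'\}$ has rank at least $r-1$. So there is an independent $(r-1)$-set $J$ avoiding $j$ and $j'$ with $|J\cap S|\ge r-2$. Then $e_J\in P$, while $e_J+e_j+e_{j'}\notin P$ because $S$ is tight. By Lemma~\ref{structure}(3), $P$ is $(-e_j-e_{j'})$-closed. Removing pairs of elements from independent $(r-1)$-subsets of $S$, we find that $e_J\in P$ for all independent $J\subseteq S$ with $|J|\equiv r-1$. Now $(*)$ gives $T\subseteq P$.
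\end{proof}

\begin{cor}\label{strong}
$\LL_n$ is a strong exceptional collection.
\end{cor}

\begin{proof}
Let $L\in\LL_n$. By Propositions~\ref{evenExt} and~\ref{key}, $\Ext^{>0}(L,\cO(Q))=0$ for every even Schubert polytope $Q$. By Lemma~\ref{projective} and Proposition~\ref{AB}(1), $\Ext^{>0}(L,N_S(\cO(\sM')))=0$ for every nested matroid $\sM'$ on $S$. Every member of $\LL_n$ is filtered by sheaves of these two kinds, by Lemma~\ref{restriction}(3). Apply Lemma~\ref{criterion}.
\end{proof}

\section{Fullness of the exceptional collection $\LL_n$}\label{secFull}

We compare types $B$ and $C$ by means of a double cover.

\begin{prop}\label{generation}
Let $E\in D^b(X_n)$. Suppose that $R\Hom(E,\cO(Q))=0$ for all even Schubert polytopes $Q$, and that $R\Hom(E,N_S(F))=0$ for all $|S|<n$ and all $F\in D^b(\LM_S)$. Then $E=0$.
\end{prop}

\begin{proof}
The inclusion of the even vectors in $\ZZ^n$ gives a finite surjective morphism $f:X(B_n)\to X_n$. It suffices to show that $Lf^*E=0$. By Proposition~\ref{AB}(2) and adjunction, this follows if $R\Hom(E,f_*\cO(\tilde Q))=0$ for every Schubert polytope $\tilde Q$ of type $B$. We can take $\tilde Q$ to be the independence polytope of a nested matroid $\sM$ on $[n]$.

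Over the chart of a chain, the sections of $\cO(\tilde Q)$ have a basis indexed by the $m\in\ZZ^n$ with $m(S)\le\rk S_+$ for all $S$ in the chain. Sorting them by parity gives $f_*\cO(\tilde Q)=\cL_0\oplus\cL_1$. If $m$ has parity $p$ and $|S|=n$, then $m(S)\equiv p$. So the bound for such $S$ can be lowered by one if $S$ is deficient. If $Q=P(\sM,p)$ is non-empty, Lemma~\ref{structure}(1) therefore gives
$$\cL_p\simeq\cO(Q)\otimes\cO\Big(\sum_{S\text{ deficient},\ 0<|S|<n}D_S\Big).$$
If it is empty, then $\rk\sM=0$, $p=1$, and
$$\cL_1\simeq\cO(-\Dm)\otimes\cO\Big(\sum_{0<|S|<n}D_S\Big).$$
In both cases, add the divisors in order of increasing cardinality. The polytopes $Q''_S$, respectively $\Dm''_S$, are points. Hence each quotient has the form $N_S(F)$ for a line bundle $F$. Since $\cO(-\Dm)=N_\emptyset(k)$, we get $R\Hom(E,\cL_p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainCD}]
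Invariance is clear from Definition~\ref{defL}. We treat all $X_n^I$ together; the variety $X_n$ is the case $I=[n]$.

The chamber $\xi_1\ge\ldots\ge\xi_{n-1}\ge|\xi_n|$ of $D_n$ is cut by only one coordinate hyperplane, $\xi_n=0$. The cut is the star subdivision at the sum of the two generators $(e_1+\ldots+e_{n-1}\pm e_n)/2$. Hence $X_n^I$ is smooth, and $g:X_n\to X_n^I$ is a blow-up of disjoint strata of codimension $2$. Its exceptional divisors are the $D_S=\LM_S\times\PP^1$ with $S$ contracted, and $g$ contracts their second factors.

Let $L\in\LL_n$ be one of the retained bundles and let $S$ be contracted. By Lemma~\ref{restriction}(2), the second factor of $L|_{D_S}$ is the bundle of a small polytope of type $C$ in $\RR^1$, which is a point. So $L$ is pulled back from $X_n^I$. Since $Lg^*$ is fully faithful, Corollary~\ref{strong} gives a strong exceptional collection on $X_n^I$.

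Let $\cG\subseteq D^b(X_n)$ be generated by the retained bundles. We claim that $\cG$ contains all $N_B(F)$ with $B$ not contracted. By induction on $|B|$ and Lemma~\ref{restriction}(3), it contains $N_B(\cO(\sM))$ for each nested matroid $\sM$ on $B$ without coloops. These bundles $\cO(\sM)$ generate $D^b(\LM_B)$ by Proposition~\ref{AB}(2), which proves the claim.

Finally, let $E\in D^b(X_n^I)$ be left orthogonal to our collection. If $S$ is contracted, then $Rg_*N_S(F)=0$. So $Lg^*E$ satisfies the assumptions of Proposition~\ref{generation}, and $E=0$.
\end{proof}

\begin{rmk}
By Lemma~\ref{projective}, the bundles $L_{B,\sM}$ are distinct from each other and from the bundles $\cO(Q)$. For each $B$ there are $|B|!$ of them, this being the rank of $K_0(\LM_B)$. So the number of even Schubert polytopes in $\RR^n$, up to translation, is
$$2^nn!-\sum_{s=0}^{n-1}\frac{2^s\,n!}{(n-s)!}.$$
For $n=1,2,3,4$ this gives $1$, $3$, $17$, $135$.
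\end{rmk}

\begin{cor}\label{inverse}
If $P$ is a small polytope of type $C$, then $\cO(-P)$ lies in the subcategory $\cA\subset D^b(X_n)$ generated by the bundles of even Schubert polytopes.
\end{cor}

\begin{proof}
As $\cA$ is admissible, there is a triangle $E\to\cO(-P)\to A$ with $A\in\cA$ and $R\Hom(E,\cA)=0$. By Lemma~\ref{diamond} and the K\"unneth formula, both $A$ and $\cO(-P)$ are left orthogonal to all $N_S(F)$. Hence $E=0$ by Proposition~\ref{generation}.
\end{proof}

\section{Triality and the root systems $G_2$ and $F_4$}\label{secRest}

The collection of Theorem~\ref{mainCD} on $X(D_4)$ has to be modified to make it invariant under triality. In rank $4$, the cross-polytope $\Pi_1=\Dm$ and the two half-cubes $\Pi_3$, $\Pi_4$ with vertices in $\{\pm\frac12\}^4$ are congruent. The group $\Aut(D_4)$ permutes them through $S_3$. Let $\cS_i$ be the set of translation classes of the following polytopes: the non-empty proper faces of $\Pi_i$, and the convex hulls of what remains of the vertices of $\Pi_i$ after deleting nothing, one vertex, or two adjacent vertices.

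\begin{prop}\label{triality}
The bundles $\cO(P)$ with $P\in\cS_1\cup\cS_3\cup\cS_4$ and the bundles $\cO(D_S)$ with $|S|=2$ form an $\Aut(D_4)$-invariant full strong exceptional collection on $X(D_4)$.
\end{prop}

\begin{proof}
The vectors $e_S$ with $|S|=2$ are the coroots, so the set is invariant.

We check that $\cS_3\cup\cS_4$ is the set of even Schubert polytopes. Order the even subsets of $[4]$ by comparing the numbers $|J\cap[l]|$ for all $l$:
$$\emptyset<34<24<\{23,\,14\}<13<12<1234.$$
For a nested matroid with chain $[1]\subset\ldots\subset[4]$, the even independent sets form a lower set. This lower set has a largest element by Lemma~\ref{structure}(1), and every principal lower set occurs. Opposite vertices of the half-cube are complementary subsets. So we get a vertex, an edge, a triangle, two adjacent facets, and the three deletions. The Weyl group is transitive on the vertices, edges and triangles of $\Pi_i$. It has two orbits on facets, and adjacent facets lie in different orbits. This proves the assertion.

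We compute after pulling back to $X_4$. Any two of our polytopes can be moved into $\cS_3\cup\cS_4$ by one automorphism. So there are no higher $\Ext$ groups between them, by Proposition~\ref{evenExt}. For $|S|=2$ we have $\LM_S=\PP^1$ and
\begin{equation}\label{OD}
0\to\cO\to\cO(D_S)\to N_S(\cO(-1))\to0.
\end{equation}
By Lemma~\ref{projective} and symmetry, $R\Hom(\cO(P),\cO(D_S))=R\Hom(\cO(P),\cO)$ for all our $P$. The bundle $\cO(P)(-D_S)$ has no higher cohomology, because $\cO(P)$ and its restriction to $D_S$ have none and restriction of sections is onto. The divisors $D_S$ with $|S|=2$ are disjoint, and $\cO(-D_S)$ and $N_S(\cO(-1))$ are acyclic. So the $\cO(D_S)$ are mutually orthogonal. Thus the collection is strong and exceptional.

Let $\cG$ be the subcategory it generates. By Corollary~\ref{inverse} and symmetry, $\cG$ contains $\cO(-P)$ for $P\in\cS_1$. In particular it contains $\cO(-\Dm_B)$ for $|B|\le2$. By \eqref{rankzero} and Lemma~\ref{restriction}(3), it contains $N_S(\cO)$ for $|S|\le2$. Together with \eqref{OD} this gives all $N_S(F)$ with $|S|\le2$. Hence $\cG$ contains the full collection of Theorem~\ref{mainCD}.
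\end{proof}

The next statement is a standard augmentation in the sense of Hille and Perling \cite{HP2}.

\begin{prop}\label{Gtwo}
$X(G_2)$ has an $\Aut(G_2)$-invariant full strong exceptional collection of line bundles.
\end{prop}

\begin{proof}
The short roots form a system $A_2$ with the same lattice and the same automorphisms, and $X(G_2)$ is the blow-up of $X(A_2)$ in its six fixed points. Take the pull-backs $\cO(P)$ of the bundles of Proposition~\ref{AB} and the six bundles $\cO(E_i)$ of the exceptional curves. Orlov's theorem \cite{Or} gives fullness, and also $R\Hom(\cO(P),\cO_{E_i}(E_i))=0$. The higher $\Ext$ groups then vanish as in the previous proof.
\end{proof}

For $F_4$ we use mutations, including universal extensions as in \cite{HP3}.

\begin{prop}\label{Ffour}
$X(F_4)$ has an $\Aut(F_4)$-invariant full strong exceptional collection.
\end{prop}

\begin{proof}
The short roots form a system $D_4$ with the same lattice and the same automorphisms. Let $\omega_1,\ldots,\omega_4$ be its fundamental coweights, with $\omega_2$ at the branch node. The long roots divide the chamber $\{\sum t_i\omega_i:t_i\ge0\}$ into six parts, according to the order of $t_1,t_3,t_4$. This is the barycentric subdivision of the face spanned by $\omega_1,\omega_3,\omega_4$. So there are equivariant morphisms
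$$X(F_4)\to Y\to X(D_4).$$
The second one blows up disjoint curves $C\simeq\PP^1$. The first one blows up disjoint surfaces $Z\simeq X(A_2)$, none of which lies in an exceptional divisor of $Y$. All the operations below are performed on whole orbits, so they preserve invariance.

\textbf{Step 1.} We find a full strong exceptional collection $\cO,T_1,T_2,\ldots$ of globally generated vector bundles on $X(D_4)$.

The collection of Proposition~\ref{triality} can be ordered as follows: $\cO$, the bundles $\cO(D_S)$, the mutually orthogonal bundles $A_\beta=\cO([0,\beta])$ of root segments, and the remaining $\cO(P)$. The space $\Hom(\cO(D_S),\cO(P))$ has a basis indexed by the vertices of $P$ outside $P_S$. So the right mutation of $\cO(D_S)$ through the $A_\beta$ is the cokernel $V_S$ of
$$\cO(D_S)\to\bigoplus_{\beta(S)>0}A_\beta.$$
This map is non-zero at the fixed point of every chamber. If the chamber does not contain $e_S$, use a root that is positive on $e_S$ and negative inside the chamber. If it does, use the simple root dual to $e_S$. Hence $V_S$ is a vector bundle, and it is globally generated.

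Every vertex of $P$ outside $P_S$ is the start of an edge $\beta$ with $\beta(S)>0$. Therefore $\bigoplus_\beta\Hom(A_\beta,\cO(P))\to\Hom(\cO(D_S),\cO(P))$ is onto, and $\Ext^{>0}(V_S,\cO(P))=0$. The defining sequence also gives $\Ext^{>0}(\cO,V_S)=\Ext^{>0}(A_\beta,V_S)=0$, and the $V_S$ remain mutually orthogonal. So the new collection is strong.

\textbf{Step 2.} We find a full strong exceptional collection of sheaves on $Y$.

Let $q:E\to C$ be an exceptional divisor and write $\cO_E(a)=q^*\cO_C(a)$. In Orlov's decomposition \cite{Or}, move the leftmost block to the right end by the inverse Serre functor. For any $d$ and $e$ we get a full exceptional collection
$$\{G_{C,d+1},G_{C,d}\}_C,\quad\cO,T_1,T_2,\ldots,\quad\{\cO_E(e),\cO_E(e+1)\}_C,$$
where $G_{C,a}=\cO_E(-a)\otimes\cO(E)$. The derived dual of $G_{C,a}$ is $\cO_E(a)[-1]$. So for $a\ge0$, the right mutation of $G_{C,a}$ through $\cO$ is, up to shift, the vector bundle $U_{C,a}$ defined by
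$$0\to U_{C,a}^\vee\to H^0(\cO_C(a))\otimes\cO_Y\to\cO_E(a)\to0.$$
It is an extension of the acyclic sheaf $G_{C,a}$ by a trivial bundle, so it has no higher cohomology. The morphisms between the $U_{C,a}$ are those between the $G_{C,a}$, and have degree $0$. Since $T_i$ is globally generated, for $d\gg0$ and $a\ge d$ the map
$$H^0(\cO_C(a))\otimes H^0(T_i)\to H^0(C,T_i|_C(a))$$
is onto and $H^1(C,T_i|_C(a))=0$. Hence $\Ext^{>0}(U_{C,a},T_i)=0$.

The restriction $U_{C,a}^\vee|_E$ is an extension of a bundle pulled back from $C$ by $\cO_E(a)\otimes\cO(-E)$. The restrictions to $E$ of all other bundles in the collection are pulled back from $C$. So $R^{>0}q_*(V^\vee|_E)=0$ for each bundle $V$ in the collection. It follows that for $e\gg0$ there are no higher $\Ext$ groups from $V$ to $\cO_E(e)$ or $\cO_E(e+1)$. The mutated collection is strong.

\textbf{Step 3.} If $H$ is a member of this collection, its derived restriction to a surface $Z$ is a sheaf, because $Z\not\subset E$. Let $F_1,\ldots,F_6$ be the collection of Proposition~\ref{AB} on $Z$, tensored by $\omega_Z^{\otimes c}$. Let $E'$ be the exceptional divisor over $Z$. By Orlov's theorem, the objects $F_j\otimes\cO_{E'}(E')[-1]$, for all $Z$, followed by the pull-backs of the sheaves $H$, form a full exceptional collection on $X(F_4)$. Both of its parts are strong, and
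$$R\Hom\big(F_j\otimes\cO_{E'}(E')[-1],H\big)=R\Gamma(Z,F_j^\vee\otimes H|_Z).$$
Since $\omega_Z^{-1}$ is ample, this is concentrated in degree $0$ for $c\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Types $A$ and $B$ are covered by Proposition~\ref{AB}. For $C_n$, and for $D_n$ with $n\ge5$, the group $\Aut(R)$ consists of the signed permutations, and we use Theorem~\ref{mainCD}. For $D_4$, $G_2$ and $F_4$ we use Propositions~\ref{triality}, \ref{Gtwo} and~\ref{Ffour}. For reducible $R$, take exterior products, using the same collection on isomorphic components.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{arrangements}]
By \cite[Thm.~4.3]{CRT}, smooth complete fans cut out by hyperplanes correspond to crystallographic arrangements. By \cite[Thm.~1.1 and \S3]{CH}, the irreducible ones of rank $n\ge9$ are $A_n$, $B_n$, $C_n$, $D_n$ and $n-1$ others. The fans of $X_n^I$ with $|I|=1,\ldots,n-1$ have $n(n-1)+|I|$ hyperplanes, so they account for the others.

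It remains to identify the automorphisms of these fans. Count the flats of codimension $2$ that lie on at least three hyperplanes. A hyperplane $\xi_i=\pm\xi_j$ contains at least $2(n-2)$ of them, and a hyperplane $\xi_i=0$ contains $n-1$. So every automorphism preserves the root system $D_n$, and is therefore a signed permutation preserving $I$. Apply Theorems~\ref{main} and~\ref{mainCD}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{forms}]
Let $Y$ be the variety, $K$ the extension and $\pi:Y_K\to Y$ the projection. Let $\cL$ be the direct sum of the line bundles of Theorem~\ref{main} on $Y_K$. Over an algebraic closure, the automorphism group of $X(R)$ is generated by $\Aut(R)$ and its identity component \cite{De}, and the latter acts trivially on the Picard group. So $\cL$ is isomorphic to all its Galois conjugates, and $\pi^*\pi_*\cL$ is a sum of copies of $\cL$. By flat base change, $\pi_*\cL$ is a tilting bundle.
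\end{proof}

\end{document}
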